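# Order-one dynamic kurtosis of short-crested stochastic deep-water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kurtosis of an initially homogeneous Gaussian directional sea is calculated analytically, to all orders in the Benjamin–Feir index, from the deep-water equations used in high-order spectral simulations. We consider a periodic basin and take the limit of small steepness $\epsilon$, followed by the limit of many wave directions. The angular spread $\Theta$ may lie anywhere in the range $\epsilon\ll\Theta\lesssim\sqrt\epsilon$, where the existing theory predicts a vanishing dynamic kurtosis. We prove that if the distribution of longitudinal group velocities is unstable, with a nondegenerate fastest mode, then the sea's own random fluctuations grow into one breather shared by all directions. The kurtosis reaches values of order one, which can exceed 8. Its time dependence, the law of the delay and the wave height distribution are found in closed form. The breather produces straight 'jets' in the spatio-temporal Fourier domain.

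## I. Introduction

It remains disputed whether the Benjamin–Feir instability affects the probability of high waves in a directional sea. The usual indicator is the kurtosis of the surface displacement $\eta$,
$$\lambda_4=\langle\eta^4\rangle/\langle\eta^2\rangle^2-3 .$$
Bound waves contribute $\lambda_4^b=O(\epsilon^2)$, where $\epsilon$ is the steepness. Free waves contribute the dynamic kurtosis $\lambda_4^d$. For unidirectional waves, first-order theory gives $\lambda_4^d=(\pi/\sqrt3)BFI^2$, where $BFI=\sqrt2\epsilon/\Delta$ and $\Delta$ is the relative frequency width [1,2].

Directional spreading reduces the kurtosis in simulations and experiments [3,4]. It is usually measured by $R=\sigma_\theta^2/2\Delta^2$, where $\sigma_\theta$ is the angular standard deviation, and an empirical rule divides $BFI^2$ by $1+\mathrm{const}\cdot R$ [5]. The most complete analytic results [6,7] are of first order in $BFI^2$. For $R\gg1$ they give a negative dynamic kurtosis whose extreme value is about $-\pi BFI^2/(\sqrt3R)$.

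Slunyaev [8] extracted the free waves from simulations of the Euler equations. He found $\lambda_4^d\approx0.3$, about half of the total, for a narrow angular spectrum, and $\lambda_4^d\approx0$ for a broad one. He also observed coherent 'jets' tangent to the dispersion curve.

A different line of work starts from Alber's equation for the correlation function [9,10]. The growth of an imposed inhomogeneity has been computed from it, and wave height probabilities have been obtained by averaging the Rayleigh law over the local variance [11–13]. Its stability theory is developed in [14,15]. This equation rests on a Gaussian closure, and a homogeneous sea is one of its steady solutions.

In the present work we start from a homogeneous sea, with no closure and no imposed disturbance. We prove that $\lambda_4^d$ can be of order one while $R\to\infty$, and so exceeds $\lambda_4^b$ by an unbounded factor. The peak value is
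$$\lambda_4^{d}=\tfrac32\,\gamma^2\sqrt{1+\gamma^2/p^4},\tag{1}$$
where $\gamma$ and $p$ are the scaled growth rate and wavenumber of the fastest modulation. The effect is suppressed only at spreads $\Theta\gg\sqrt\epsilon$, rather than at $\Theta\gg\epsilon$.

Several tools are borrowed: averaging in the Wiener algebra [16], the coherent-density representation of incoherent light [17], the Akhmediev breather and its vector form [18,19], and the matching of a breather to the linear stage of instability [20].

## II. Description of the method

### A. Equations and sea state

Gravity and the peak wavenumber are set to one, so $\Omega(\mathbf k)=|\mathbf k|^{1/2}$. With the surface potential $\psi$ and the Dirichlet–Neumann operator $\mathcal G$, the Euler equations are
$$\eta_t=\mathcal G(\eta)\psi,\qquad \psi_t=-\eta-\frac{|\nabla\psi|^2}{2}+\frac{(\mathcal G(\eta)\psi+\nabla\eta\cdot\nabla\psi)^2}{2(1+|\nabla\eta|^2)} .\tag{2}$$
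As in the high-order spectral method [21] used in [8], we expand the right-hand sides to any fixed order not less than three and retain wave vectors with $0<|\mathbf k|\le K$, for any fixed $K>2$. Put $U=\eta-i|\nabla|^{1/2}\psi$.

Let $\delta=\sqrt8\,\epsilon$. The basin has periods $L/\delta$ along $Ox$ and $2\pi N/\Theta$ along $Oy$. Let $\Lambda=(2\pi/L)\mathbb Z$, and let $X$ be a point of $\delta\Lambda$ nearest to 1. The initial condition is the linear sea
$$U=\sqrt2\,\epsilon\sum_{|j|\le N}\sum_{k\in\Lambda}c_{jk}\,e^{-i[(X+\delta k)x+\Theta q_jy]},\qquad c_{jk}=\sqrt{\frac{S_k(q_j)}{N}}\;g_{jk},\quad q_j=\frac jN .$$
The functions $S_k\ge0$ are Lipschitz on $[-1,1]$, finitely many of them are nonzero, and $\sum_k\int S_k\,dq=1$. The $g_{jk}$ are independent and identically distributed, with a rotation-invariant law, $\mathbb E|g|^2=1$ and $\mathbb E|g|^4<\infty$. This covers Gaussian amplitudes and pure random phases.

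As $\epsilon\to0$ we assume
$$\Theta/\epsilon\to\infty,\qquad 3\Theta^2/2\delta\to\beta\in[0,\infty).$$
Thus $R\to\infty$ while $BFI$ stays of order one. Put $b_j=\beta q_j^2$ and $c_g=\partial_{k_x}\Omega(X,0)$. Taylor expansion gives
$$\Omega(X+\delta k,\Theta q_j)=\Omega(X,\Theta q_j)+c_g\delta k-\epsilon^2(k^2+2b_jk)+o(\epsilon^2).\tag{3}$$
The longitudinal group velocity of a wave is $c_g-\delta\kappa/4+o(\epsilon)$, where $\kappa=k+\beta q^2$. We denote by $\mu$ the distribution of $\kappa$:
$$\int\phi\,d\mu=\sum_k\int\phi(k+\beta q^2)S_k(q)\,dq .$$

### B. Reduction to coupled envelopes

Introduce $\tau=\epsilon^2t$, $\xi=-\delta(x-c_gt)$ and $\mathcal L_\kappa=\partial_\xi^2+2i\kappa\partial_\xi$. Consider the $L$-periodic problem
$$i\partial_\tau a_j+\mathcal L_{b_j}a_j+(2\rho-|a_j|^2)a_j=0,\qquad \rho=\sum_j|a_j|^2,\qquad a_j|_{\tau=0}=\sum_kc_{jk}e^{ik\xi}.\tag{4}$$
Below, $\|\cdot\|$ is the $L^2$ norm in $\xi$. For functions of $\kappa$ it includes the supremum over a compact interval containing all the relevant values $k+\beta q^2$.

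System (4) conserves each $\|a_j\|$ and the energy
$$\mathcal T-\int\rho^2+\tfrac12\sum_j\int|a_j|^4,\qquad \mathcal T=\sum_j\|(\partial_\xi+ib_j)a_j\|^2 .$$
Since $|\rho_\xi|\le2\rho^{1/2}(\sum_j|(\partial_\xi+ib_j)a_j|^2)^{1/2}$, both $\max\rho$ and $\int\rho^2$ are at most $C(1+\mathcal T^{1/2})$. Hence $\mathcal T$ is bounded (compare [15]), the solution is global in $H^1$, and
$$\|\rho\|_\infty+\|\rho_\xi\|+\|\partial_\xi|a_j|^2\|\le C.\tag{5}$$
The constant depends on the data only through a bound on $\sum_j\|a_j(0)\|_{H^1}^2$, and not on $N$ or $\tau$.

Suppose that $if_\tau+\mathcal L_\kappa f+Pf=0$ with $P$ real and $\|P_\xi\|\le C$. Then $\|f\|$ is constant, and $\partial_\tau\|f_\xi\|\le C\|f\|_\infty\le C\|f\|^{1/2}\|f\|_{H^1}^{1/2}$. Therefore
$$\|f(\tau)\|_{H^1}\le C(1+\tau)^2\|f(0)\|_{H^1}.\tag{6}$$

**Lemma 1.** *Fix $N$, the $c_{jk}$ and $T$. For small $\epsilon$ the solution $U$ exists for $0\le t\le T/\epsilon^2$. Uniformly in $x,y,t$,*
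$$U=\sqrt2\,\epsilon\sum_ja_j(\xi,\tau)\,e^{-i[Xx+\Theta q_jy-\Omega(X,\Theta q_j)t]}+o(\epsilon).\tag{7}$$

*Proof.* Let $\|U\|_1$ be the sum of the moduli of the Fourier coefficients. The potential enters (2) only through $\nabla\psi$ and $|\nabla|\psi$. Hence
$$U_t=i\Omega U+\mathcal N_2+\mathcal N_3+O(\|U\|_1^4),$$
where $\mathcal N_2,\mathcal N_3$ are quadratic and cubic in $U,\bar U$. Their coefficients are bounded, and continuous away from the cutoff.

In the variables $\eta$ and $|\nabla|^{1/2}\psi$, with $\mathbf k=\mathbf k_1+\mathbf k_2$, the quadratic coefficients are
$$\frac{\mathbf k\cdot\mathbf k_2-|\mathbf k||\mathbf k_2|}{|\mathbf k_2|^{1/2}},\qquad \frac{|\mathbf k|^{1/2}(\mathbf k_1\cdot\mathbf k_2+|\mathbf k_1||\mathbf k_2|)}{2|\mathbf k_1|^{1/2}|\mathbf k_2|^{1/2}} .$$
Let $k_{\min}$ be the smallest of the three lengths. Both coefficients are $O(k_{\min}^{1/2})$. For the first, use $0\le|\mathbf k||\mathbf k_2|-\mathbf k\cdot\mathbf k_2\le|\mathbf k_1|^2/2$ when $\mathbf k_1$ is the shortest vector.

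Every three-wave frequency mismatch is at least $(2-\sqrt2)k_{\min}^{1/2}$. So the usual change of variable $\tilde U=U+\mathcal B(U,U)$, which removes $\mathcal N_2$, has coefficients bounded uniformly in the basin size. The equation for $\tilde U$ has a bounded cubic term, namely $\mathcal N_3+2\mathcal B(\mathcal N_2,U)$, and a remainder $O(\|\tilde U\|_1^4)$.

Consider the coefficient of the term of type $\bar UUU$ when the three wave vectors tend to $(1,0)$. The part mediated by a long wave tends to zero, because $\mathcal N_2$ supplies the factor $k_{\min}^{1/2}$. The other parts are continuous. The limit is therefore the coefficient for a single wave, which is $i/2$ by the Stokes frequency $1+|U|^2/2$.

Write the Fourier coefficients of $\tilde U$ as $\sqrt2\epsilon\,d_{\mathbf k}(\tau)e^{i\Omega t}$. Then $\partial_\tau d$ is a sum of cubic terms multiplied by $e^{i\Phi\tau}$, plus $O(\epsilon)$, where $\epsilon^2\Phi$ is the four-wave mismatch. This cubic map is Lipschitz on bounded sets in $\|\cdot\|_1$, uniformly in $\epsilon$.

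Substitute the function $d$ defined by (7) into the integral form of this equation. Its part beyond the cutoff has vanishing norm and is discarded. For a fixed triple of modes there are three cases.

- For terms of types $UUU$, $\bar U\bar UU$ and $\bar U\bar U\bar U$, the mismatch is bounded away from zero. So $|\Phi|\to\infty$.
- For type $\bar U_1U_2U_3$ with $j_1\ne j_2,j_3$, the mismatch has modulus $\tfrac12\Theta^2|(q_{j_2}-q_{j_1})(q_{j_3}-q_{j_1})|(1+o(1))+O(\epsilon^2)$. Again $|\Phi|\to\infty$.
- For $j_1\in\{j_2,j_3\}$, $\Phi$ has the finite limit given by (3). These terms add up to the nonlinearity of (4).

In the first two cases the time integrals vanish, uniformly in the upper limit, by the Riemann–Lebesgue lemma. The sum over triples is dominated, because $H^1$ controls $\|\cdot\|_1$. Thus the residual tends to zero in $\|\cdot\|_1$, and Gronwall's inequality gives existence and (7). ∎

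The free wave is $\eta_1=\operatorname{Re}\tilde U$, and $\eta-\eta_1=O(\epsilon^2)$. As in [8], $\lambda_4$ and $\lambda_4^d$ are calculated from $\eta$ and $\eta_1$ by averaging over the surface in one realization.

### C. The common breather

We shall compare (4) with the mean-field system
$$i\partial_\tau u_\kappa+\mathcal L_\kappa u_\kappa+2Vu_\kappa=0,\qquad V=\int|u_\kappa|^2d\mu-1 .\tag{8}$$
The state $u_\kappa=1$ is the homogeneous sea. Its stability is governed by a dispersion function of Alber's type,
$$\mathcal D_p(z)=1+\int\frac{d\mu(\kappa)}{(z-\kappa)^2-p^2/4},\qquad 0<p\in\Lambda,\quad\operatorname{Im}z>0 .\tag{9}$$
A zero $(p,z)$ has the growth rate $\gamma=2p\operatorname{Im}z$. For such a zero and any complex $Z$, set
$$\alpha=\frac{z-\kappa+p/2}{z-\kappa-p/2},\qquad M=1+\frac{p^4}{\gamma^2},\qquad \zeta=Ze^{ip(\xi-2z\tau)},$$
$$F=1+\zeta+\bar\zeta+M|\zeta|^2,\qquad G=1+\alpha\zeta+\bar\zeta/\bar\alpha+M(\alpha/\bar\alpha)|\zeta|^2 .$$
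Since $M>1$, $F$ is bounded below by a positive constant.

**Lemma 2.** *The functions $u^B_\kappa=G/F$ and $V^B=\partial_\xi^2\ln F$ solve (8).*

*Proof.* With $V=\partial_\xi^2\ln F$, the first equation of (8) takes Hirota's form $(iD_\tau+2i\kappa D_\xi+D_\xi^2)\,G\cdot F=0$. Put $l=2p(z-\kappa)$, so that $\alpha=(l+p^2)/(l-p^2)$ and $l-\bar l=2i\gamma$. The coefficients of $\zeta,\bar\zeta,\zeta^2\bar\zeta,\zeta\bar\zeta^2$ vanish by the choice of $\alpha$. The coefficient of $|\zeta|^2$ is proportional to $(M-1)(l-\bar l)^2+4p^4=0$. The others vanish trivially.

Next put $h=\alpha+1/\alpha-2=p^2/[(z-\kappa)^2-p^2/4]$, so that $\int h\,d\mu=-p^2$. Substitution gives the identity
$$M(\alpha/\bar\alpha+\bar\alpha/\alpha-2)+(|\alpha|-1/|\alpha|)^2=4\operatorname{Re}h .$$
It follows that
$$|G|^2-F^2=2\operatorname{Re}[(h+M\bar h|\zeta|^2)\zeta]+4|\zeta|^2\operatorname{Re}h .$$
The integral of this over $\mu$ is $-p^2[(1+M|\zeta|^2)(\zeta+\bar\zeta)+4|\zeta|^2]=FF_{\xi\xi}-F_\xi^2$. This is the second equation of (8). ∎

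Define $\tau_0$ by $\sqrt M|Z|e^{\gamma\tau_0}=1$. Put $s=\gamma(\tau-\tau_0)$ and $\chi=\arg\zeta$. The local variance of the breather is
$$\rho_s(\chi)=1+V^B=1-p^2\frac{1+Q\cos\chi}{(Q+\cos\chi)^2},\qquad Q=\sqrt M\cosh s .\tag{10}$$

### D. The linear stage

Linearizing (8) and adding a real forcing $f$, we obtain
$$iw_\tau+\mathcal L_\kappa w+2W=0,\qquad W=2\operatorname{Re}\int w\,d\mu+f .\tag{11}$$
Call $\mathcal S=f+2\operatorname{Re}\int e^{i\tau\mathcal L_\kappa}w(0)\,d\mu$ the source. By Duhamel's formula, the Fourier coefficients satisfy the Volterra equation $W_p=\mathcal S_p+K_p*W_p$, with
$$K_p(\tau)=4\sin(p^2\tau)\int e^{-2i\kappa p\tau}d\mu .$$
For $p>0$, the transform $\hat W_p(z)=\int_0^\infty W_p\,e^{2ipz\tau}d\tau$ therefore equals $\hat{\mathcal S}_p/\mathcal D_p$. Also $W_0=\mathcal S_0$ and $W_{-p}=\bar W_p$.

**Lemma 3.** *Let $\gamma'>0$. Only finitely many zeros of (9) have growth rate at least $\gamma'$. Suppose that none has rate exactly $\gamma'$, that all faster zeros are simple, and that $\hat{\mathcal S}_p$ vanishes at them. If $\|w(0)\|\le A_0$ and $\|f\|\le A_0(1+\tau)$, then $\|w(\tau)\|\le CA_0e^{\gamma'\tau}$.*

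*Proof.* Write $\mathcal D_p=1+h_--h_+$, where $h_\pm=p^{-1}\int d\mu/(z\pm p/2-\kappa)$. If $2p\operatorname{Im}z\ge\gamma'$, the Cauchy–Schwarz inequality gives $|h_\pm|^2\le2|\operatorname{Im}h_\pm|/\gamma'$. Hence $|1+h_-|$ and $|1-h_+|$ are both at least $\min(1/2,\gamma'/8)$.

For large $p$, one of the points $z\pm p/2$ is far from the support of $\mu$, and the corresponding $h_\pm$ is $O(p^{-2})$. So $|\mathcal D_p|$ is bounded below uniformly in large $p$. For the finitely many remaining $p$, $\mathcal D_p\to1$ as $z\to\infty$. This proves the first claim. It also shows that $1/\mathcal D_p$ is uniformly bounded outside small discs around the zeros.

By hypothesis, $\hat{\mathcal S}_p/\mathcal D_p$ has no poles in the half-plane $2p\operatorname{Im}z\ge\gamma'$. The Paley–Wiener and Plancherel theorems give $\int_0^\infty e^{-2\gamma'\tau}\|W\|^2d\tau\le CA_0^2$. Finally, $\|w(\tau)\|\le\|w(0)\|+2\int_0^\tau\|W\|$. ∎

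## III. Full and dynamic statistical moments

In the following theorem, limits are taken first as $\epsilon\to0$ and then as $N\to\infty$. Convergence is in probability unless stated otherwise.

**Theorem.** *(a) Suppose that the largest growth rate $\gamma>0$ belongs to a single, simple zero $(p,z)$ of (9), and that $S_kS_{k+p}\not\equiv0$ for some $k$. Let $\tau_0$ correspond to*
$$Z=-\frac1{p^2\mathcal D_p'(z)}\sum_{j,k}\frac{c_{j,k+p}\,\bar c_{jk}}{z-p/2-k-b_j}.\tag{12}$$
*Then for each real $s$, at the time $t=(\tau_0+s/\gamma)/\epsilon^2$,*
$$\lambda_4,\ \lambda_4^d\ \longrightarrow\ \frac{3p^4}{2}\,\frac{\sqrt M\cosh s}{(M\cosh^2s-1)^{3/2}} .\tag{13}$$
*The maximum, at $s=0$, is (1). For $I>0$, the fraction of the basin where $|U|^2>2\epsilon^2I$ tends to*
$$\frac1{2\pi}\int_0^{2\pi}e^{-I/\rho_s(\chi)}\,d\chi .\tag{14}$$
*The quantity $2\gamma\tau_0-\ln(N/M\sigma_Z^2)$ converges in distribution to the standard Gumbel law, where*
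$$\sigma_Z^2=\frac1{p^4|\mathcal D'_p(z)|^2}\sum_k\int\frac{S_k(q)S_{k+p}(q)\,dq}{|z-p/2-k-\beta q^2|^2}.$$

*(b) If (9) has no zeros, then $\lambda_4,\lambda_4^d\to0$ at any deterministic times $\tau\le C_0\ln N$, for every $C_0$.*

*Proof.* We prove (a) in four steps and then deduce (b).

**Step 1. The random data.** The sum (12) consists of terms that are independent for different $j$. By rotation invariance, $\mathbb EZ=\mathbb EZ^2=0$ and $N\,\mathbb E|Z|^2\to\sigma_Z^2>0$. By Lindeberg's theorem, $\sqrt NZ$ tends to a circular Gaussian variable. So $N|Z|^2/\sigma_Z^2$ tends to a standard exponential variable, which gives the Gumbel law.

Put $n_j=\sum_k|c_{jk}|$, and define
$$Y_m^{kk'}=\sum_j\big(c_{jk}\bar c_{jk'}-\mathbb E\,c_{jk}\bar c_{jk'}\big)\cos\frac{\pi m(q_j+1)}2,\qquad m\ge0 .$$
Then $\mathbb E|Y_m^{kk'}|^2\le C/N$. By the limit law for $Z$ and Markov's inequality, the following hold with probability as close to one as we wish, if $C$ is large:
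$$C^{-1}\le\sqrt N|Z|\le C,\quad \sum_jn_j^2\le C,\quad \sum_jn_j^4\le \frac CN,\quad \sum_{k,k',m}\frac{|Y_m^{kk'}|^2}{(1+m)^{3/2}}\le\frac CN .$$
We work on this event and for $0\le\tau\le\tau_0+s/\gamma$. Then $\tau\le C\ln N$, and
$$E(\tau):=N^{-1/2}e^{\gamma\tau}\le C .$$
The letter $\ell$ denotes any factor of the form $C(\ln N)^C$.

Let $\Psi(q)$ be a Lipschitz function with values in $L^2$. Expand it in the cosines above, and apply the Cauchy–Schwarz inequality together with
$$\sum_m(1+m)^{3/2}\|\Psi_m\|^2\le\Big(\sum_m\|\Psi_m\|^2\Big)^{1/4}\Big(\sum_m(1+m)^2\|\Psi_m\|^2\Big)^{3/4}.$$
With the supremum included in the Lipschitz norm, we obtain
$$\Big\|\sum_j\big(c_{jk}\bar c_{jk'}-\mathbb E\,c_{jk}\bar c_{jk'}\big)\Psi(q_j)\Big\|\le CN^{-1/2}\sup_q\|\Psi\|^{1/4}\,\|\Psi\|_{\rm Lip}^{3/4}.\tag{15}$$
This holds for all $\Psi$ at once, so $\Psi$ may depend on the data.

**Step 2. The mean-field equation with an error bound.** Let $V=\rho-1$ be given by the actual solution of (4). Let $u_\kappa$ solve the first equation of (8) with this $V$ and with $u_\kappa(0)=1$. The function $\partial_\kappa u$ solves the same equation with right-hand side $-2iu_\xi$. So (5) and (6) give
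$$\|u\|_{H^1}+\|\partial_\kappa u\|\le\ell .$$

Put $\varphi_k(q)=e^{ik\xi-i(k^2+2\beta q^2k)\tau}$ and
$$\tilde a_j=e^{2i\tau}\sum_kc_{jk}\,\varphi_k(q_j)\,u_{k+b_j}.\tag{16}$$
This solves (4) with the given $\rho$ and without the term $|a_j|^2a_j$. By (6), the $H^1$ norms of $a_j$ and $\tilde a_j$ are at most $\ell n_j$. Hence
$$\|a_j-\tilde a_j\|\le\int_0^\tau\|a_j\|_\infty^2\|a_j\|\le\ell n_j^3,\qquad \Big\|\rho-\sum_j|\tilde a_j|^2\Big\|\le\frac\ell N .$$

The variance fluctuation of the linear sea is
$$f^0=\sum_{j,k,k'}c_{jk}\bar c_{jk'}\,\varphi_k(q_j)\bar\varphi_{k'}(q_j)-1 .$$
It is a trigonometric polynomial of bounded degree in $\xi$, so (15) gives $\|f^0\|_\infty\le CN^{-1/2}(1+\tau)$.

The rest of $\sum_j|\tilde a_j|^2-1$ is $\sum_{j,k,k'}c_{jk}\bar c_{jk'}\Psi_{kk'}(q_j)$, where
$$\Psi_{kk'}=\varphi_k\bar\varphi_{k'}\big(u_{k+\beta q^2}\,\bar u_{k'+\beta q^2}-1\big).$$
These functions satisfy $\|\Psi\|\le\ell\|u-1\|$ and $\|\Psi\|_{\rm Lip}\le\ell$. Replacing $c_{jk}\bar c_{jk'}$ by its expectation gives a Riemann sum for $\int(|u|^2-1)d\mu$, with error $\ell/N$. The replacement itself is controlled by (15). Therefore
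$$V=\int|u|^2d\mu-1+f^0+f^1,\qquad \|f^1\|\le\ell\big(N^{-1}+N^{-1/2}\|u-1\|^{1/4}\big).\tag{17}$$

**Step 3. The solution follows the breather.** Take $u^B$ with the amplitude (12), and put $v=u^B-1$. Then $\|v\|_\infty+\|v_\xi\|_\infty+\|V^B\|_\infty\le CE$. The differences $w=u-u^B$ and $W=V-V^B$ satisfy
$$W=2\operatorname{Re}\int w\,d\mu+f^0+f^2,\qquad f^2=f^1+\int\big(2\operatorname{Re}\bar vw+|w|^2\big)d\mu,$$
$$iw_\tau+\mathcal L_\kappa w+2\Big(2\operatorname{Re}\int w\,d\mu+f^0\Big)=-2\mathcal R,\qquad \mathcal R=f^2+V^Bw+W(v+w).$$

The part of $v$ linear in $Z$ is $v^{\rm lin}=(\alpha-1)\zeta+(1/\bar\alpha-1)\bar\zeta$. It solves (11) with $f=0$, and its density is $-p^2(\zeta+\bar\zeta)$. So the transform of its source, evaluated at $(p,z)$, equals $-\tfrac i2pZ\mathcal D_p'(z)$. On the other hand,
$$\hat f^0_p(z)=\frac i{2p}\sum_{j,k}\frac{c_{j,k+p}\bar c_{jk}}{z-p/2-k-b_j}.$$
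By (12) these two numbers coincide.

Let $w^1$ solve (11) with $f=f^0$ and $w^1(0)=-v^{\rm lin}(0)$. The transform of its source then vanishes at $(p,z)$. Choose $0<\nu\le1/16$ so that $\gamma'=(1-2\nu)\gamma$ exceeds all the other growth rates. Lemma 3 gives
$$\|w^1\|\le CN^{-1/2}e^{\gamma'\tau}=CN^{-\nu}E^{1-2\nu}.$$

The remainder $w^2=w-w^1$ is $O(1/N)$ at $\tau=0$. Assume that $\|w^2\|\le N^{-\nu/2}E$ up to some time. Then $\|w\|\le CE$ and $\|w\|\le CN^{-\nu/2}E^{7/8}$. Since $\|w\|_{H^1}\le\ell$, we also have $\|w\|_\infty\le\ell\|w\|^{1/2}\le1$ for large $N$. Using (17) and $N^{-1/2}\le E$, we find
$$\|\mathcal R\|\le CE\|w\|+\ell\|w\|^{3/2}+\ell N^{-1/2}E^{1/4}\le CE\|w^2\|+\ell N^{-3\nu/4}E^{9/8}.$$

By Lemma 3 with $f=0$, the propagator of (11) has norm at most $Ce^{17\gamma\tau/16}$. Also $\int E\,d\tau\le C$. Duhamel's formula and Gronwall's inequality, applied to $e^{-17\gamma\tau/16}\|w^2\|$, give
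$$\|w^2\|\le\ell N^{-3\nu/4}E^{17/16}\le\tfrac12N^{-\nu/2}E$$
for large $N$. By continuity the assumed bound holds on the whole interval. Thus
$$\|u-u^B\|+\|\rho-1-V^B\|\le CN^{-\nu/2}.\tag{18}$$

**Step 4. Averaging over the basin.** Multiplying all $c_{jk}$ with a given $j$ by $e^{i\vartheta_j}$ multiplies $a_j$ by the same factor. It changes neither the law of the data, nor $Z$, $\rho$ or the event of Step 1. We may therefore condition on everything except independent uniform phases $\vartheta_j$, which absorb the factors $e^{i\Omega t}$ in (7). The envelope becomes
$$A=\sum_ja_je^{i(\vartheta_j-jY)},\qquad Y=\Theta y/N\in[0,2\pi].$$

Averaging over $Y$ gives
$$\langle|A|^2\rangle_Y=\rho,\qquad \langle|A|^4\rangle_Y=2\rho^2-\sum_j|a_j|^4+A_4,$$
where $A_4$ collects the terms with $j_1+j_2=j_3+j_4$ and $j_3\ne j_1,j_2$. Distinct monomials in the phases are orthogonal, so $\mathbb E|A_4|^2\le4\rho^3\max_j|a_j|^2$. Both corrections vanish, because $\rho\le C$ and $\sum_j\|a_j\|_\infty^4\le\ell/N$.

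The carrier oscillations average out as $\epsilon\to0$. Both kurtoses then equal $\tfrac32\langle|A|^4\rangle/\langle|A|^2\rangle^2-3+o(1)$, which by (18) tends to $3\langle(V^B)^2\rangle$. With $r=Q-\sqrt{Q^2-1}$, we have
$$V^B=p^2\partial_\chi^2\ln(Q+\cos\chi)=2p^2\sum_{m\ge1}m(-r)^m\cos m\chi .$$
Hence
$$3\langle(V^B)^2\rangle=6p^4\sum_{m\ge1}m^2r^{2m}=\frac{3p^4Q}{2(Q^2-1)^{3/2}},$$
which is (13).

For fixed $\xi$, Lindeberg's theorem shows that $A(Y)$ and $A(Y')$ are asymptotically jointly circular Gaussian, each with variance $\rho$. Their covariance $\sum_j|a_j|^2e^{-ij(Y-Y')}$ has mean square $\sum_j|a_j|^4\to0$ over $Y-Y'$. So the $Y$-average of any bounded Lipschitz function of $A$ has vanishing variance, and it approaches the Gaussian mean. Averaging over $\xi$ and using (18) gives (14).

For (b), repeat the argument with $Z=0$, $u^B=1$, $\nu=1/16$ and $\gamma=1/2C_0$. The lower bound on $|Z|$ is not needed, and Lemma 3 applies because there are no zeros. ∎

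## IV. Directional spread and coherent wave patterns

**The size of the effect.** If $\mu$ is a point mass, the zeros of (9) have $\gamma=p\sqrt{4-p^2}$. When $\sqrt2\in\Lambda$, the fastest mode has $p=\sqrt2$, $\gamma=2$ and $M=2$, so (1) gives
$$\lambda_4^d=6\sqrt2\approx8.5 .$$
This zero remains simple and dominant for all weakly nearby $\mu$ supported in a fixed interval, by Hurwitz's theorem and the large-$p$ bound in Lemma 3. An arbitrarily weak spectral tail supplies the condition $S_kS_{k+p}\not\equiv0$. So the theorem applies to seas whose peak kurtosis is arbitrarily close to $6\sqrt2$.

A wave height $2|U|$ above twice the significant height corresponds to $I=8$. In this example $\rho_0(\chi)>4.3$ for $|\chi-\pi|\le0.3$. The probability (14) is then more than 40 times the Rayleigh value $e^{-8}$.

**The relevant index.** In (1), the spectrum enters only through $\mu$. For a wave with frequency $\omega$ and direction $\theta$, we have $\kappa\simeq(\omega-1+\theta^2/2)/\sqrt2\epsilon$, up to a constant. If frequency and direction are independent, the inverse standard deviation of $\kappa$ is
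$$B=\frac{\sqrt2\,\epsilon}{\sqrt{\Delta^2+\operatorname{Var}(\theta^2)/4}} .\tag{19}$$
For a Gaussian angular distribution, $\Delta^2$ is thus increased by $\sigma_\theta^4/2$. The rule of [5] increases it by a multiple of $\sigma_\theta^2$.

As an illustration, we evaluate (1) for a semicircular $\mu$ of radius $2/B$, with $p$ varying continuously. Substitute $z\pm p/2=(y_\pm+1/y_\pm)/B$ with $|y_\pm|>1$. The equation $\mathcal D_p=0$ becomes $y_+y_-=1-B^2$, which requires $B>\sqrt2$. Since $p$ is real, $y_+=-\bar y_-=\sqrt{B^2-1}\,e^{i\phi}$. The growth rate is proportional to $\sin2\phi$, and its maximum gives
$$\gamma=\frac{2(B^2-2)}{B^2-1},\qquad p^2=\frac{2B^2}{B^2-1},\qquad \lambda_4^d=6\Big(\frac{B^2-2}{B^2-1}\Big)^2\sqrt{1+\Big(1-\frac2{B^2}\Big)^2}.$$
At $B=2$ the peak kurtosis is about 3.

**Suppression at $\Theta\gg\sqrt\epsilon$.** Fix $L$ and the $S_k$, and let $\beta$ grow. For $d=\operatorname{Im}z$ we have
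$$J:=\sup_{\kappa_0}\int\frac{d\mu}{(\kappa-\kappa_0)^2+d^2}\le C\beta^{-1/2}d^{-3/2}.$$
At a zero of (9), the Cauchy–Schwarz inequality gives $1\le J$. Applied to $h_+-h_-=1$, it also gives $p\le2J^{1/2}$. Hence $d\le C\beta^{-1/3}$ and $\gamma\le4dJ^{1/2}\le C\beta^{-1/3}$. Since $p\ge2\pi/L$, the peak (1) is $O(\beta^{-2/3})$. The crossover therefore lies at $\Theta\sim\sqrt\epsilon$.

**Jets.** By (16) and (18), every initial wave is multiplied by the factor $u_\kappa^B$. This factor is a trigonometric polynomial of degree one in $\chi$, divided by $Q+\cos\chi$. Its harmonics $e^{im\chi}$ thus form geometric progressions with ratio $-r$, for $m\ge1$ and for $m\le-1$.

The $m$th satellite of the wave $(j,k)$ has wavenumber $k+mp$. Its frequency is shifted by $2mp\operatorname{Re}z$, which is linear in $m$, whereas the dispersion relation would give a quadratic shift. At a fixed direction the satellites therefore lie on straight lines, broadened by the slow dependence on $s$. Their common slope is the physical velocity $c_g-\delta\operatorname{Re}z/4$, which is the group velocity at $\kappa=\operatorname{Re}z$.

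Lines belonging to different directions are displaced in frequency by amounts of order $\Theta^2\gg\epsilon^2$. They are blurred when the spectrum is integrated over angle. The straight shape and this blurring both agree with the observations in [8].

## V. Conclusion

We have proved that a homogeneous Gaussian sea can become strongly non-Gaussian through the coherent dynamics of its free waves, even when its crests are much shorter than its groups. Each cross-section of the basin remains Gaussian, but its variance follows a breather common to all directions. The number of directions affects only the logarithmic delay, and not the limiting kurtosis (13) or the height distribution (14). A theory of first order in $BFI^2$ cannot capture this, because the effect needs the full exponential growth of the instability.

The result has definite limits. It concerns the Euler equations with an arbitrary but fixed nonlinear order and spectral cutoff, and it describes only the first focusing event. Since $\epsilon\to0$ is taken first, the nontrivial transverse quartets are off resonance, although the basin may be arbitrarily many crest lengths wide. We have not treated the unbounded ocean or estimated how small $\epsilon$ must be for a given $N$. The theorem is therefore not a quantitative prediction for the finite-steepness JONSWAP runs of [8].

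## References

1. P. A. E. M. Janssen, J. Phys. Oceanogr. **33**, 863 (2003).
2. N. Mori and P. A. E. M. Janssen, J. Phys. Oceanogr. **36**, 1471 (2006).
3. O. Gramstad and K. Trulsen, J. Fluid Mech. **582**, 463 (2007).
4. M. Onorato et al., Phys. Rev. Lett. **102**, 114502 (2009).
5. N. Mori, M. Onorato and P. A. E. M. Janssen, J. Phys. Oceanogr. **41**, 1484 (2011).
6. F. Fedele, J. Fluid Mech. **782**, 25 (2015).
7. P. A. E. M. Janssen and A. J. E. M. Janssen, J. Fluid Mech. **859**, 790 (2019).
8. A. V. Slunyaev, *Effects of coherent dynamics of stochastic deep-water waves*, arXiv:1911.11532.
9. I. E. Alber, Proc. R. Soc. Lond. A **363**, 525 (1978).
10. D. R. Crawford, P. G. Saffman and H. C. Yuen, Wave Motion **2**, 1 (1980).
11. M. Stiassnie, A. Regev and Y. Agnon, J. Fluid Mech. **598**, 245 (2008).
12. A. Ribal, A. V. Babanin, I. Young, A. Toffoli and M. Stiassnie, J. Fluid Mech. **719**, 314 (2013).
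13. D. Andrade and M. Stiassnie, Wave Motion **97**, 102581 (2020).
14. A. G. Athanassoulis, G. A. Athanassoulis, M. Ptashnyk and T. Sapsis, arXiv:1808.05191.
15. A. Athanassoulis, arXiv:2604.16998.
16. R. Carles, E. Dumas and C. Sparber, SIAM J. Math. Anal. **42**, 489 (2010).
17. D. N. Christodoulides, T. H. Coskun, M. Mitchell and M. Segev, Phys. Rev. Lett. **78**, 646 (1997).
18. N. N. Akhmediev and V. I. Korneev, Theor. Math. Phys. **69**, 1089 (1986).
19. C. Liu, S.-C. Chen, X. Yao and N. Akhmediev, arXiv:2203.03998.
20. P. G. Grinevich and P. M. Santini, Phys. Lett. A **382**, 973 (2018).
21. B. J. West, K. A. Brueckner, R. S. Janda, D. M. Milder and R. L. Milton, J. Geophys. Res. **92**, 11803 (1987).
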